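\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{hyps}[theo]{Assumptions}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title{Minimal number of snapshots for identifying a dynamical system from the evolution of one density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A snapshot of a dynamical system is the distribution, at a given time, of a population of unlabelled particles that it transports. We study the recovery of a smooth map of a closed $d$-dimensional manifold from consecutive snapshots of a single population. We prove that, for a typical initial density, $d+2$ snapshots determine a diffeomorphism with a negligible set of periodic points among all measurable maps, and that $d+3$ determine it among all Markov kernels. Neither number can be lowered, whatever the diffeomorphism and the density. We also identify $N$-to-one maps from $N(d+1)+1$ snapshots and vector fields from $d+3$ snapshots, and we give a H\"older stability estimate.
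\end{abstract}

\tableofcontents

\section{Introduction}

A map $f$ of a state space $M$ acts on populations as well as on points: particles distributed according to $\mu_0$ are distributed according to $\mu_k=f^k_\#\mu_0$ after $k$ steps. In many experiments these snapshots are the only data. Tracers in a fluid cannot be told apart, and sequencing a cell destroys it \cite{Wei}. One thus wishes to know whether finitely many snapshots of one population determine $f$, and how many are required. This is the counterpart for populations of the question answered for trajectories by Takens' theorem \cite{Tak,SYC}.

The recovery of a map from densities is known as the inverse Frobenius--Perron problem. Many maps share the same invariant density \cite{GB,Fox}, which has led to the use of sequences of densities. The matrix methods of \cite{NC,MvW} treat such data for classes of one-dimensional piecewise linear maps. The closest general result is due to Botvinick-Greenhouse and Yang \cite{BY}. They observe that the Jacobian of a diffeomorphism cancels in the ratio of two transported densities. They deduce from Whitney's theorem that, in dimension $d$, a diffeomorphism is determined among diffeomorphisms by its action on $2d+2$ generic densities. For a single population their result requires $2d+3$ snapshots. It is also conditional: the ratio of the first two snapshots is assumed to be an observable to which Takens' theorem applies. Nguyen and Malysheva \cite{NM} obtain the threshold $d+1$ for a drift on $\R^d$ when Gaussian marginals are known together with their time derivatives. That problem is linear, and they point out that their threshold does not apply to snapshots alone.

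Three difficulties arise. First, the snapshots cannot be perturbed independently, since they all derive from $\mu_0$. Second, $d+1$ densities provide only $d$ ratios, and a smooth map from a closed $d$-manifold to $\R^d$ is never injective. Even the almost sure version of Takens' theorem of Bara\'nski, Gutman and \'Spiewak \cite{BGS} uses more than $d$ coordinates. Third, when $f$ is not invertible a snapshot is a sum over preimages, and the Jacobians no longer cancel.

In this article we give up injectivity. At each point $y$ we consider all the weighted sets of points that could be the preimages of $y$, given the values of the snapshots. At the critical number of snapshots false candidates may exist. We show that they move along smooth branches, and that these branches violate the conservation of mass. This gives Theorem \ref{th:main}: for a typical initial density, $N(d+1)+1$ snapshots identify an $N$-to-one map among all measurable $N$-to-one maps. To our knowledge no such result was available for general non-invertible maps. For diffeomorphisms, Theorem \ref{th:diffeo} gives the exact number of snapshots, which is $d+2$ against deterministic alternatives and $d+3$ against random ones. We deduce that the sharp form of the bound $2d+2$ of \cite{BY} is $d+1$ (Corollary \ref{cor:static}), and that $d+3$ snapshots determine a vector field (Corollary \ref{cor:flow}). Theorem \ref{th:stab} is a stability estimate whose exponent does not depend on $d$. We work with smooth data and with the measure-theoretic genericity of \cite{SYC}, whereas \cite{BY} uses open dense sets in the $C^1$ topology. For $N\geq2$ we do not determine the exact number of snapshots.

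Section \ref{sec:2} sets out the model. The results are stated in Section \ref{sec:3} and illustrated in Section \ref{sec:4}. The longer proofs are gathered in Appendices \ref{app:A} to \ref{app:D}.

\section{Problem formulation}\label{sec:2}

\paragraph{List of notations:} $M$ is a compact connected smooth manifold without boundary, of dimension $d\geq1$, embedded in a Euclidean space with norm $|\cdot|$. Smooth means $C^\infty$. Densities, null sets and determinants refer to the induced Riemannian structure, whose volume is written $\vol$ or $\ud x$. We write $D$ for the differential, $\langle\nu,\varphi\rangle=\int\varphi\,\ud\nu$, and $\|\nu\|_{-s}=\sup\{\langle\nu,\varphi\rangle:\|\varphi\|_{C^s}\leq1\}$.

\subsection{Definition and notation}

Let $f:M\to M$ be smooth and let $\mu_0$ be a probability measure with a smooth positive density $\rho$. The snapshots are the measures $\mu_k=f^k_\#\mu_0$. We say that \emph{$m+1$ snapshots identify $f$} in a class of Borel maps if every map $g$ of the class satisfying
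\begin{equation}\label{eq:match}
g_\#\mu_k=\mu_{k+1},\qquad 0\leq k<m,
\end{equation}
equals $f$ almost everywhere. For Markov kernels $K$, the condition is $\mu_kK=\mu_{k+1}$ and the conclusion is $K(x,\cdot)=\delta_{f(x)}$ for almost every $x$. We denote by $\mathcal G_N$ the class of Borel maps $M\to M$ that are at most $N$-to-one on some Borel set of full volume. No regularity is asked of these maps.

Some initial densities, such as invariant ones, have to be excluded. Let $\Theta$ be the space of restrictions to $M$ of the polynomials of degree at most $q$. The integer $q$ depends only on $d$ and $N$ and is fixed in Appendix \ref{app:A}. We say that a property holds \emph{for a typical initial density} if, for every smooth positive $\rho$, it holds for the initial density
$$\rho\,e^{u}\Big/\int\rho\,e^{u}\,\ud x$$
for Lebesgue almost every $u\in\Theta$. This is the notion of probability one used in \cite{SYC}, applied to $\log\rho$. In particular, such a property holds on a $C^\infty$-dense set of densities.

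\subsection{Assumptions}

The map $f$ is fixed and is never perturbed. It satisfies the following conditions throughout.

\begin{hyps}\label{hyp}~
\begin{itemize}
\item $f$ is onto and its critical points form a null set.
\item The periodic points of $f$ form a null set.
\item Almost every point has at most $N$ preimages.
\end{itemize}
\end{hyps}

\begin{rem}
For a diffeomorphism we take $N=1$, and only the second item is a restriction. Some such restriction is needed, since all the snapshots of the identity are equal. Surjectivity is needed too: the open set $M\setminus f(M)$ carries no mass after time $0$, so a $\mu_0$-preserving rearrangement of it cannot be detected.
\end{rem}

\section{Identification procedure}\label{sec:3}

\subsection{Inference for a finite-to-one map}

We begin with the general case, in which $f$ may have critical points.

\begin{theo}\label{th:main}
For a typical initial density, $N(d+1)+1$ snapshots identify $f$ in $\mathcal G_N$.
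\end{theo}
\begin{proof}See Appendix \ref{app:B}.\end{proof}

The number of snapshots must grow at least linearly with $N$.

\begin{prop}\label{prop:N}
Assume that $N\geq2$ and that the points with exactly $N$ preimages have positive volume. For a typical initial density, $N$ snapshots do not identify $f$, even among the smooth maps of $\mathcal G_N$.
\end{prop}
\begin{proof}See Appendix \ref{ss:N}.\end{proof}

\subsection{Optimal number of snapshots for a diffeomorphism}

When $f$ is invertible, the restriction on the alternatives can be dropped and the count is exact.

\begin{theo}\label{th:diffeo}
Assume that $f$ is a diffeomorphism.
\begin{enumerate}
\item[(i)] For a typical initial density, $d+2$ snapshots identify $f$ among all Borel maps.
\item[(ii)] For a typical initial density, $d+3$ snapshots identify $f$ among all Markov kernels.
\item[(iii)] For every smooth positive initial density, $d+1$ snapshots do not identify $f$ among smooth diffeomorphisms, and $d+2$ snapshots do not identify it among Markov kernels.
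\end{enumerate}
\end{theo}
\begin{proof}See Appendix \ref{app:C}.\end{proof}

It thus costs exactly one more snapshot to certify that the evolution is deterministic. The same proof covers densities that are chosen freely, as in \cite{BY}.

\begin{cor}\label{cor:static}
Let $\sigma_0,\dots,\sigma_d$ be smooth and positive. For almost every $(u_0,\dots,u_d)\in\Theta^{d+1}$, every diffeomorphism defined on $M$ is determined, among Borel maps and up to a null set, by its action on the $d+1$ measures $\sigma_ke^{u_k}\ud x$. No family of $d$ smooth positive densities has this property.
\end{cor}
\begin{proof}
After composing with the inverse of the diffeomorphism, we have to identify the identity map. Take $P^u=Q^u=(\sigma_ke^{u_k})_{0\leq k\leq d}$, $M_*=W=M$, $\nu_y=\delta_y$ and $\mathcal O(y)=\{y\}$ in the appendices. Each component now has its own parameter, so the conclusions of Lemma \ref{lem:rich} follow directly from interpolation. Aperiodicity enters the proofs of Theorem \ref{th:main} and Theorem \ref{th:diffeo}(i) only through that lemma, and they apply unchanged. The last assertion follows from Lemma \ref{lem:field}.
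\end{proof}

Equally spaced snapshots may fail to determine a flow, because two flows can have the same time-$\Delta$ map (see the aliasing example in \cite{NM}). One more snapshot removes the ambiguity.

\begin{cor}\label{cor:flow}
Let $\Phi$ be the flow of a smooth vector field whose zeros form a null set. For every $\Delta>0$ outside a countable set, the following holds for a typical initial density. If $\tau/\Delta$ is irrational and $\Psi$ is a continuous flow on $M$ such that
$$(\Psi_t)_\#\mu_0=(\Phi_t)_\#\mu_0\qquad\text{for }t\in\{0,\Delta,\dots,(d+1)\Delta,\tau\},$$
then $\Psi=\Phi$.
\end{cor}
\begin{proof}
The points of minimal period $T>0$ have positive volume for at most countably many $T$. If $\Delta$ is not a rational multiple of such a $T$, then $f=\Phi_\Delta$ satisfies Assumptions \ref{hyp}. Theorem \ref{th:diffeo}(i) and continuity give $\Psi_\Delta=f$. The map $h=\Phi_{-\tau}\circ\Psi_\tau$ therefore commutes with $f$. It preserves $\mu_0$, hence every $\mu_k$. The same theorem applied to $f\circ h$ shows that $h$ is the identity. The closed subgroup $\{t:\Psi_t=\Phi_t\}$ contains $\Delta$ and $\tau$, so it is $\R$.
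\end{proof}

\subsection{How stable is the identification?}

With $d+3$ snapshots, the error on the dynamics is controlled by arbitrarily weak norms of the misfit, without any a priori bound on the alternative.

\begin{theo}\label{th:stab}
Assume that $f$ is a diffeomorphism, and let $C\subset M$ be a compact set containing no periodic point of period at most $3d+3$. For a typical initial density, for every integer $s\geq1$ and every $0<\gamma<1/3$, there is a constant $c$ such that every Markov kernel $K$ satisfies
$$\int_C\int_M|y-f(x)|\,K(x,\ud y)\,\mu_0(\ud x)\leq c\max_{0\leq k\leq d+1}\|\mu_kK-\mu_{k+1}\|_{-s}^{\gamma}.$$
\end{theo}
\begin{proof}See Appendix \ref{app:D}.\end{proof}

Suppose now that each $\mu_k$, $0\leq k\leq d+2$, is observed through the empirical measure $\widehat\mu_k$ of $n$ independent draws. Fix an integer $s>d/2$ and a $C^s$-bounded set $\mathcal H$ of maps $M\to M$ that contains $f$. Let $\widehat f_n$ be an estimator that minimizes $\max_{k\leq d+1}\|g_\#\widehat\mu_k-\widehat\mu_{k+1}\|_{-s}$ over $g\in\mathcal H$, up to an error $n^{-1/2}$. We obtain a polynomial rate, which we do not claim to be optimal.

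\begin{cor}
In the setting of Theorem \ref{th:stab}, $\mathbb E\int_C|\widehat f_n-f|\,\ud\mu_0=O(n^{-\gamma/2})$.
\end{cor}
\begin{proof}
The space $C^s$ embeds in the Sobolev space $H^s$, which has a bounded reproducing kernel. Hence $e_n=\max_k\|\widehat\mu_k-\mu_k\|_{-s}$ has expectation $O(n^{-1/2})$. The operators $g_\#$, $g\in\mathcal H$, are uniformly bounded for $\|\cdot\|_{-s}$. Comparing $\widehat f_n$ with $f$ thus gives $\max_k\|(\widehat f_n)_\#\mu_k-\mu_{k+1}\|_{-s}\leq ce_n+n^{-1/2}$. Theorem \ref{th:stab} and Jensen's inequality conclude.
\end{proof}

\section{Illustrations}\label{sec:4}

\subsection{Reconstruction algorithm}

For a diffeomorphism and a typical initial density, the inversion is explicit. Let $\rho_k$ be the density of $\mu_k$.
\begin{itemize}
\item Form $R=(\rho_k/\rho_0)_{1\leq k\leq d}$ and $R^+=(\rho_{k+1}/\rho_1)_{1\leq k\leq d}$.
\item Given $y$, list the solutions $z$ of $R(z)=R^+(y)$.
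\item Keep those for which $\rho_0(z)\,|\det DR^+(y)|=\rho_1(y)\,|\det DR(z)|$.
\end{itemize}
For almost every $y$ the list is finite and only $f^{-1}(y)$ is kept (see Remark \ref{rem:algo}).

\subsection{Chaotic maps}

A rational map of degree $N\geq2$ of the Riemann sphere has finitely many critical points and countably many periodic points. It is therefore identified in $\mathcal G_N$ by $3N+1$ snapshots of a typical density. For a smooth expanding circle map of degree $N$, the required number lies between $N+1$ and $2N+1$.

\subsection{Tracers in a steady flow}

Consider a smooth steady velocity field on the three-dimensional torus, with a null set of zeros, and a time step $\Delta$ as in Corollary \ref{cor:flow}. Five equally spaced snapshots of a typical tracer density determine the time-$\Delta$ map, and four never determine it among diffeomorphisms. The conditional result of \cite{BY} uses nine. A sixth snapshot determines the velocity field.

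\appendix

\section{Perturbations of the initial density}\label{app:A}

We use at most $m+1$ snapshots, with $m\leq\overline m=N(d+1)+1$. We fix $q\geq4(\overline m+1)N^{\overline m+1}$. The $1$-jet (value and differential) of an element of $\Theta$ can then be prescribed freely at any $2(\overline m+1)N^{\overline m+1}$ distinct points $x_i$. To see this, add up polynomials of the form $\ell\prod_{i\neq j}\ell_i^2$, where $\ell$ and $\ell_i$ are affine and $\ell_i(x_i)=0\neq\ell_i(x_j)$. No interpolation below involves more points.

The map $f$ is Lipschitz and is a local diffeomorphism outside a null set. Images and preimages of null sets are therefore null. Let $\mathcal N$ be the set of critical or periodic points, and put
$$M_*=M\setminus\bigcup_{i,j\geq0}f^{-i}(f^j(\mathcal N)).$$
This Borel set has full volume, and $x\in M_*$ if and only if $f(x)\in M_*$. Every $y\in M_*$ is a regular value of all the iterates of $f$. It has between $1$ and $N$ preimages, because their number is locally constant near a regular value. Its grand orbit $\mathcal O(y)=\bigcup_{i,j\geq0}f^{-i}(f^j(y))$ is a countable subset of $M_*$.

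Let $W\supset M_*$ be the open set of common regular values of $f,\dots,f^m$. The normalizing constant plays no role in \eqref{eq:match}, and we omit it in Appendices \ref{app:A} and \ref{app:B}. The snapshots then have the densities
$$\rho_k^u(y)=\sum_{f^k(x)=y}\frac{\rho(x)e^{u(x)}}{|\det Df^k(x)|},\qquad0\leq k\leq m,$$
which are positive and smooth in $(u,y)\in\Theta\times W$. We set
$$P^u=(\rho^u_0,\dots,\rho^u_{m-1}),\qquad Q^u=(\rho^u_1,\dots,\rho^u_m),\qquad\nu_y=\sum_{f(x)=y}\frac{\delta_x}{|\det Df(x)|}.$$
Thus $Q^u(y)=\langle\nu_y,P^u\rangle$ for $y\in M_*$.

\begin{lem}\label{lem:rich}~
\begin{enumerate}
\item[(a)] If $\nu\neq0$ is a signed measure carried by at most $2N$ points of $M_*$, then $u\mapsto\langle\nu,P^u\rangle\in\R^m$ is a submersion.
\item[(b)] Let $y\in M_*$ and $z_1,\dots,z_N\in M_*\setminus\mathcal O(y)$. At every $u$ there is a direction in $\Theta$ along which the $1$-jets of $\rho^u_0,\dots,\rho^u_m$ at $y$ have any prescribed derivatives, while the $1$-jets of $P^u$ at the points $z_j$ have derivative zero.
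\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $T$ be the linear operator on finitely supported measures on $M_*$ given by $T\delta_y=\nu_y$. The derivative of $\langle\nu,\rho_k^u\rangle$ in the direction $p$ is $\langle T^k\nu,\rho e^up\rangle$. By interpolation it suffices to show that $\nu,T\nu,\dots,T^{m-1}\nu$ are linearly independent.

The operator $T$ is injective, since the measures $\nu_y$ are nonzero and have disjoint supports. It commutes with restriction to a grand orbit, so we may assume that $\nu$ is carried by one grand orbit $\mathcal O(x_0)$. Define the height of $x\in\mathcal O(x_0)$ as $i-j$ when $f^i(x)=f^j(x_0)$. This is unambiguous because $\mathcal O(x_0)$ contains no periodic point. The operator $T$ raises heights by one. If $h_0$ is the largest height charged by $\nu$, then by injectivity $h_0+k$ is the largest height charged by $T^k\nu$. Independence follows.

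(b) The sets $f^{-k}(y)$, $0\leq k\leq m$, are nonempty and pairwise disjoint. They do not meet the sets $f^{-k}(z_j)$, $0\leq k<m$. Pick $x_k\in f^{-k}(y)$, and take $p$ with zero $1$-jet at all the other points of all these sets. Let $\psi_k$ be the local inverse of $f^k$ sending $y$ to $x_k$. The derivative of $\rho_k^u$ in the direction $p$ has the same $1$-jet at $y$ as $(\rho e^up/|\det Df^k|)\circ\psi_k$. This jet is arbitrary, since the $1$-jet of $p$ at $x_k$ is free.
\end{proof}

We also need the classical parametric form of Sard's theorem.

\begin{lem}\label{lem:sard}
Let $Z$ be a manifold and let $F$ be a smooth map from an open subset of $\Theta\times Z$ to $\R^r$. Let $\Sigma$ be the set of zeros of $F$ at which $\partial_uF$ is onto. The following holds for almost every $u$. If $\dim Z<r$, no point $(u,z)$ lies in $\Sigma$. If $\dim Z=r$, then $\partial_zF$ is invertible at every $(u,z)\in\Sigma$.
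\end{lem}
\begin{proof}
The set $\Sigma$ is a submanifold. Its projection to $\Theta$ is a submersion at $(u,z)$ exactly when $\partial_zF$ is onto. Apply Sard's theorem to this projection.
\end{proof}

\section{Proofs of Theorem \ref{th:main} and Proposition \ref{prop:N}}\label{app:B}

\subsection{Sketch of the proof}

Let $m=N(d+1)$. A \emph{candidate} at $(u,y)\in\Theta\times M_*$ is a measure $\sum_{j=1}^na_j\delta_{z_j}$, with $1\leq n\leq N$, $a_j>0$ and distinct $z_j\in M_*$, such that
\begin{equation}\label{eq:F}
F(u,y,a,z):=\sum_{j=1}^na_jP^u(z_j)-Q^u(y)=0.
\end{equation}
It is \emph{false} if it differs from $\nu_y$. For $n=N$, \eqref{eq:F} is a system of $m$ equations in $m$ unknowns $(a,z)\in(0,\infty)^N\times W^N$. On the open set where $A=\partial_{(a,z)}F$ is invertible, define
$$B=\pi_1A^{-1}DQ^u(y):T_yM\to T_{z_1}M,\qquad G(u,y,a,z)=(\det B)^2-a_1^2,$$
where $\pi_1$ selects the component $z_1$. Along a smooth branch $y\mapsto(a(y),z(y))$ of solutions we have $Dz_1=B$. The equation $G=0$ thus says that the weight $a_1$ is the Jacobian of $z_1$. We first show that false candidates violate this equation. We then show that candidates produced by a measurable map cannot violate it.

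\subsection{False candidates}

\begin{lem}\label{lem:false}
For almost every $u$ and almost every $y$, every false candidate at $(u,y)$ has $N$ atoms, $A$ is invertible there, and $G\neq0$.
\end{lem}
\begin{proof}
The exceptional pairs $(u,y)$ form the projection of a Borel set, which is Lebesgue measurable \cite[Theorem 21.10]{Kec}. By Fubini's theorem we may fix $y\in M_*$ and prove the assertion for almost every $u$. At any false candidate, $\partial_uF$ is onto by Lemma \ref{lem:rich}(a), applied to $\nu=\sum a_j\delta_{z_j}-\nu_y$.

If $n<N$, there are $n(d+1)<m$ unknowns. If $n=N$ and one atom is a given point of the countable set $\mathcal O(y)$, there are $m-d<m$ unknowns. By Lemma \ref{lem:sard}, for almost every $u$ neither case occurs. By the same lemma, for almost every $u$ the map $A$ is invertible at all the remaining false candidates.

Consider now the map $(F,G)$, which has $m+1$ components and $m$ unknowns. Take one of its zeros with all $z_j\in M_*\setminus\mathcal O(y)$. Along the directions given by Lemma \ref{lem:rich}(b), $A$ is stationary, since it depends on $u$ only through the $1$-jets of $P^u$ at the $z_j$. These directions move $Q^u(y)$, and hence $F$, arbitrarily. Among them choose one along which $Q^u(y)$ has derivative $0$ and $DQ^u(y)$ has derivative $DQ^u(y)$. Along this direction,
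$$\dot F=0,\qquad\dot B=B,\qquad\dot G=2d\,(\det B)^2=2d\,a_1^2\neq0.$$
Hence $\partial_u(F,G)$ is onto. By Lemma \ref{lem:sard}, for almost every $u$ there is no such zero.
\end{proof}

\subsection{Conservation of mass}

Fix $u$ as in Lemma \ref{lem:false}, and let $g\in\mathcal G_N$ satisfy \eqref{eq:match}. Let $E\subset M_*$ be a Borel set of full volume on which $g$ is at most $N$-to-one. We use the theorems of Lusin--Novikov and Lusin--Souslin \cite[Theorems 18.10 and 15.1]{Kec}. They split $E$ into countably many Borel sets $E_i$ on which $g$ is injective, with Borel images $g(E_i)$ and Borel inverses $\zeta_i:g(E_i)\to E_i$.

The measure $g_\#(\vol|_{E_i})$ is bounded by a multiple of $g_\#\mu_0=\mu_1$. It therefore has a density $b_i$, which we take to be zero outside $g(E_i)$. The density of $g_\#(\mu_k|_{E_i})$ is then $b_i\,\rho^u_k\circ\zeta_i$. By \eqref{eq:match}, for almost every $y$ the measure
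$$\nu_y^g=\sum_ib_i(y)\,\delta_{\zeta_i(y)},$$
which has at most $N$ atoms, is a candidate at $(u,y)$.

Suppose that $\nu^g_y$ is false on a set of positive volume. By Lemma \ref{lem:false}, there are indices $i_1,\dots,i_N$ such that, on a set of positive volume, $(y,(b_{i_j}(y))_j,(\zeta_{i_j}(y))_j)$ is a zero of $F(u,\cdot)$ at which $A$ is invertible and $G\neq0$. By the implicit function theorem, such zeros are covered by countably many smooth branches $y\mapsto(a(y),z(y))$. Hence, for one branch and one Borel set $Y$ of positive volume,
$$b_{i_1}=a_1,\qquad\zeta_{i_1}=z_1,\qquad|\det Dz_1|\neq a_1\qquad\text{on }Y.$$
The map $z_1$ is injective on $Y$, because $g\circ z_1$ is the identity there. For every Borel set $Y'\subset Y$, the area formula gives
$$\int_{Y'}|\det Dz_1|\,\ud y=\vol(z_1(Y'))=\vol\big(E_{i_1}\cap g^{-1}(Y')\big)=\int_{Y'}a_1\,\ud y.$$
This is a contradiction. Therefore $\nu_y^g=\nu_y$ almost everywhere, and
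$$\vol\{g\neq f\}=\int\nu_y^g\big(\{x:f(x)\neq y\}\big)\,\ud y=0.$$
Theorem \ref{th:main} is proved.

\subsection{Proof of Proposition \ref{prop:N}}\label{ss:N}

Let $m=N-1$, and choose $y\in M_*$ with $N$ preimages $x_1,\dots,x_N$. The sets $f^{-k}(x_j)$ are nonempty and pairwise disjoint. By interpolation, $u\mapsto(\rho_k^u(x_j))_{0\leq k<m,\,1\leq j\leq m}$ is a submersion. This matrix is therefore invertible for almost every $u$. Fix such a $u$.

Take a small coordinate cube $V$ around $y$, with coordinates $(s,y')\in\R\times\R^{d-1}$, and let $U_1,\dots,U_N$ be the sheets of $f$ above $V$. Let $\sigma_{kj}$ be the density of $f_\#(\mu_k|_{U_j})$ in these coordinates. If $V$ is small enough, the matrix $(\sigma_{kj})_{k<m,\,j\leq m}$ is smooth and invertible on $V$. Put $t_N=\varepsilon\chi$, with $0\neq\chi\in C_c^\infty(V)$. For small $\varepsilon\neq0$, the implicit function theorem gives smooth functions $t_1,\dots,t_m$, vanishing where $\chi$ does and of order $\varepsilon$ in $C^1$, such that
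$$\sum_{j=1}^N\int_s^{s+t_j(s,y')}\sigma_{kj}(s',y')\,\ud s'=0,\qquad0\leq k<m.$$
The maps $H_j(s,y')=(s+t_j,y')$ are compactly supported diffeomorphisms of $V$. Differentiating in $s$ gives $\sum_j(\sigma_{kj}\circ H_j)\det DH_j=\sum_j\sigma_{kj}$. Define $g=H_j^{-1}\circ f$ on $U_j$ and $g=f$ elsewhere. Then $g$ is smooth, belongs to $\mathcal G_N$, satisfies \eqref{eq:match} and differs from $f$.

\section{Proof of Theorem \ref{th:diffeo}}\label{app:C}

The densities $\rho_k$ are now smooth and positive on $M$. As in \cite{BY} we use the ratios $r_k=\rho_k/\rho_0$. With a kernel $K$ we associate $H(x,\cdot)=(f^{-1})_\#K(x,\cdot)$, so that $\mu_kK=\mu_{k+1}$ if and only if $\mu_kH=\mu_k$. Expanding the square and using $\mu_k=r_k\mu_0$, we obtain
\begin{equation}\label{eq:square}
\iint(r_k(y)-r_k(x))^2H(x,\ud y)\,\mu_0(\ud x)=\langle\mu_0H-\mu_0,r_k^2\rangle-2\langle\mu_kH-\mu_k,r_k\rangle.
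\end{equation}
This is a quantitative form of a classical fact on sufficiency (see \cite{Bla}): a kernel that preserves a family of measures preserves their likelihood ratios.

\subsection{Deterministic alternatives}

Let $m=d+1$ and $R=(r_1,\dots,r_d)$. For $x\in M_*$, Lemma \ref{lem:rich}(b) shows that the $1$-jet of $P^u$ at $x$ is a submersive function of $u$. So $\det(P^u,DP^u)(x)=\rho_0^u(x)^{d+1}\det DR(x)$ is nonzero for almost every $u$. By Fubini's theorem, for almost every $u$ the critical points of $R$ form a null set. Fix such a $u$ for which Theorem \ref{th:main} also holds. The area formula gives
\begin{equation}\label{eq:omega}
\mu_0=\int_{\R^d}\omega_t\,\ud t,\qquad\omega_t=\sum_{R(x)=t}w(x)\,\delta_x,\qquad w=\frac{\rho_0}{|\det DR|}.
\end{equation}
Here $t$ ranges over the regular values of $R$, whose fibres are finite.

Let $g$ be a Borel map satisfying \eqref{eq:match}, and put $h=f^{-1}\circ g$. By \eqref{eq:square}, $R\circ h=R$ almost everywhere. For bounded Borel $\psi$ and continuous $\varphi$ it follows that
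$$\int\psi(R)\,\varphi\circ h\,\ud\mu_0=\int\psi(R\circ h)\,\varphi\circ h\,\ud\mu_0=\int\psi(R)\,\varphi\,\ud\mu_0.$$
Letting $\varphi$ run through a countable dense set, we get $h_\#\omega_t=\omega_t$ for almost every $t$. For such a $t$, the map $h$ sends the finite fibre $R^{-1}(t)$ onto itself, and is therefore injective on it. Thus $h$ is injective on a Borel set of full volume. So $g\in\mathcal G_1$, and Theorem \ref{th:main} gives (i).

\begin{rem}\label{rem:algo}
For $N=1$, equation \eqref{eq:F} reads $R(z)=R^+(y)$ and $a=\rho_1(y)/\rho_0(z)$, while $B=DR(z)^{-1}DR^+(y)$. The last test of the algorithm of Section \ref{sec:4} is therefore $G=0$. The point $f^{-1}(y)$ passes it, since $R^+=R\circ f^{-1}$. For almost every $y$, the value $R^+(y)$ is regular for $R$ and lies outside the null set $R(M\setminus M_*)$. Lemma \ref{lem:false} then excludes every other solution.
\end{rem}

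\subsection{Random alternatives}

Let $m=d+2$ and $x\in M_*$. The system $aP^u(y)=P^u(x)$ has $d+2$ equations and $d+1$ unknowns $(a,y)$. By Lemmas \ref{lem:rich}(a) and \ref{lem:sard}, for almost every $u$ it has no solution with $y\in M_*\setminus\{x\}$. We use Fubini's theorem as in Lemma \ref{lem:false}. For almost every $u$ and almost every $x$, no other point of $M_*$ has the same ratios $r_1,\dots,r_{d+1}$ as $x$.

Assume that $\mu_kH=\mu_k$ for $0\leq k\leq d+1$. For almost every $x$, the measure $H(x,\cdot)$ is carried by $M_*$, since $\mu_0H=\mu_0$. By \eqref{eq:square} it is also carried by the points with the same ratios as $x$. Hence it equals $\delta_x$, which proves (ii).

\subsection{Lower bounds}

For Gaussian densities on $\R^d$, a field of the following kind appears in \cite[Theorem 8]{NM}.

\begin{lem}\label{lem:field}
Let $\rho_0,\dots,\rho_n$ be any smooth positive densities on $M$ such that $(r_1,\dots,r_n)$ has rank at most $d-1$ everywhere. There is a smooth vector field $X\not\equiv0$ whose flow preserves all of them.
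\end{lem}
\begin{proof}
Since $\dv(\rho_kX)=r_k\dv(\rho_0X)+\rho_0\,Xr_k$, we look for $X$ with $\dv(\rho_0X)=0$ and $Xr_k=0$. Let $\ell\leq d-1$ be the maximal rank. Relabel the ratios so that $\widetilde R=(r_1,\dots,r_\ell)$ is a submersion somewhere. Wherever it is one, $\ker D\widetilde R\subset\ker Dr_k$ for all $k$. Below, $\sigma$ denotes the density of $\rho_0\,\ud x$ in the chosen coordinates.

If $\ell\leq d-2$, take a chart whose first $\ell$ coordinates are $\widetilde R$, and a bump function $\chi$ in this chart. Set $X=\sigma^{-1}(\partial_d\chi\,\partial_{d-1}-\partial_{d-1}\chi\,\partial_d)$.

If $\ell=d-1$, the image of $\widetilde R$ has nonempty interior and so contains a regular value. A component of the corresponding fibre is a circle. By Ehresmann's theorem it has a neighbourhood $V\times\mathbb S^1$, with coordinates $(t,s)$, on which $\widetilde R(t,s)=t$. Set $X=\sigma^{-1}\chi(t)\,\partial_s$, with $0\neq\chi\in C_c^\infty(V)$. When $d=1$, the set $V$ is a point.
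\end{proof}

Apply the lemma with $n=d-1$. The diffeomorphisms $f\circ\exp(tX)$ all produce the same first $d+1$ snapshots, which proves the first half of (iii).

For the second half, let $R=(r_1,\dots,r_d)$. If $R$ has no regular point, the lemma again provides an alternative to $f$. Otherwise the image of $R$ contains a regular value. Its fibre has at least two points, since $R:M\to\R^d$ is not onto and so has degree zero modulo $2$. Hence $R$ maps two disjoint open sets $U_1$ and $U_2$ diffeomorphically onto the same ball. Let $\iota$ be the involution of $U_1\cup U_2$ that exchanges them and preserves $R$. Let $H$ move $x\in U_1\cup U_2$ to $\iota(x)$ with probability $\min\{1,w(\iota(x))/w(x)\}$, with $w$ as in \eqref{eq:omega}, and let it keep $x$ fixed otherwise. This Metropolis kernel preserves each measure $w(x)\delta_x+w(\iota(x))\delta_{\iota(x)}$. It therefore preserves $\mu_k=r_k\mu_0$ for $0\leq k\leq d$. It differs from the identity on $U_1\cup U_2$, and (iii) follows.

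\section{Proof of Theorem \ref{th:stab}}\label{app:D}

Let $\Lambda^u=(\log r_k)_{1\leq k\leq d+1}$. Its components are affine in $u$:
$$\Lambda^u_k(x)=\Lambda^0_k(x)+u(f^{-k}x)-u(x).$$
We estimate
$$\varepsilon_u(x)=\inf_{y\neq x}\frac{|\Lambda^u(y)-\Lambda^u(x)|}{|y-x|}$$
by the covering method of \cite{SYC}. For delay maps, the almost sure positivity of the analogous quantity is proved in \cite{Spi}.

\subsection{Uniform surjectivity}

For $x\in C$, $y\neq x$ and a unit vector $\xi\in T_xM$, define linear maps $\Theta\to\R^{d+2}$ by
$$L_{x,y}u=\left(\frac{u(f^{-k}y)-u(f^{-k}x)}{|y-x|}\right)_{0\leq k\leq d+1},\qquad L_{x,\xi}u=\big(D(u\circ f^{-k})(x)\,\xi\big)_{0\leq k\leq d+1}.$$
The points $f^{-k}x$, $0\leq k\leq d+1$, are distinct, so $L_{x,\xi}$ is onto.

Suppose that $L_{x,y}$ is not onto. By interpolation, $\sum c_k\delta_{f^{-k}x}=\sum c_k\delta_{f^{-k}y}$ for some $c\neq0$. The left-hand side is nonzero, so $y=f^jx$ for some integer $j\neq0$. The right-hand side is then the image of the left-hand side under $f^j$. Hence the finite set $\{f^{-k}x:c_k\neq0\}$ is invariant under $f^j$. It follows that $x$ is periodic, with a minimal period $p$ that does not divide $j$. Viewed in $\mathbb Z/p\mathbb Z$, the set $\{k:c_k\neq0\}$ contains a coset of a nontrivial subgroup, and thus two elements at circular distance at least $p/3$. This gives $p\leq3d+3$, contrary to the choice of $C$.

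All these maps are therefore onto. Together they form a compact set, since the limits of $L_{x,y}$ as $|y-x|\to0$ are maps $L_{x,\xi}$. Their $d+2$ singular values are thus bounded below by a positive constant.

\subsection{Small values of $\varepsilon_u$}

Let $u$ be uniformly distributed on a ball of $\Theta$. The maps $\Lambda^u$ are then bounded in $C^2$. By the previous step, for all $t>0$ and uniformly in $x\in C$, $y$ and $\xi$,
\begin{equation}\label{eq:ball}
\mathbb P\big(|\Lambda^u(y)-\Lambda^u(x)|\leq t|y-x|\big)+\mathbb P\big(|D\Lambda^u(x)\,\xi|\leq t\big)\leq ct^{d+1}.
\end{equation}
Fix $x\in C$ and $0<\varepsilon<1$. Call $y\neq x$ bad if $|\Lambda^u(y)-\Lambda^u(x)|<\varepsilon|y-x|$.

A shell $\{\delta/2\leq|y-x|\leq\delta\}$ contains an $\varepsilon\delta$-net of at most $c\varepsilon^{-d}$ points. If the shell contains a bad point, some point $y'$ of the net satisfies $|\Lambda^u(y')-\Lambda^u(x)|\leq c\varepsilon|y'-x|$. By \eqref{eq:ball} this has probability at most $c\varepsilon$. The region $|y-x|\geq\varepsilon$ is covered by $O(\log(2/\varepsilon))$ shells.

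If a bad point satisfies $|y-x|<\varepsilon$, Taylor's formula gives a unit vector $\xi$ with $|D\Lambda^u(x)\xi|\leq c\varepsilon$. By \eqref{eq:ball} and an $\varepsilon$-net of the unit sphere, this has probability at most $c\varepsilon^2$.

Altogether $\mathbb P(\varepsilon_u(x)<\varepsilon)\leq c\varepsilon\log(2/\varepsilon)$, uniformly in $x\in C$. The ball being arbitrary, Fubini's theorem shows that for almost every $u\in\Theta$,
\begin{equation}\label{eq:int}
\int_C\varepsilon_u(x)^{-b}\,\ud x<\infty\qquad\text{for all }0<b<1.
\end{equation}

\subsection{Conclusion}

Fix such a $u$, and put $\eta=\max_k\|\mu_kK-\mu_{k+1}\|_{-s}$ and $\pi(\ud x,\ud y)=\mu_0(\ud x)H(x,\ud y)$. The functions $r_k$ are smooth and positive, and $f^{-1}$ is smooth. So \eqref{eq:square} gives $\int|\Lambda^u(y)-\Lambda^u(x)|^2\ud\pi\leq c\eta$. Since $M$ is bounded and $2\gamma<1$,
$$|y-x|\leq c|y-x|^{2\gamma}\leq c\,|\Lambda^u(y)-\Lambda^u(x)|^{2\gamma}\,\varepsilon_u(x)^{-2\gamma}.$$
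H\"older's inequality yields
$$\int_{C\times M}|y-x|\,\ud\pi\leq c\,\eta^\gamma\left(\int_C\varepsilon_u^{-2\gamma/(1-\gamma)}\ud\mu_0\right)^{1-\gamma}.$$
The last integral is finite by \eqref{eq:int}, because $\gamma<1/3$. The theorem follows, since $f$ is Lipschitz and $K(x,\cdot)=f_\#H(x,\cdot)$.

\end{document}
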